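\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\bar\lambda}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ext}{{\textstyle\bigwedge^2}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Homology $4$--tori: the degree zero Donaldson invariant modulo four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruberman and Saveliev proved that the degree zero Donaldson invariant of a $\Z[\Z]$--homology $4$--torus has the parity of its determinant. We compute this invariant modulo $4$, for every spin manifold with the homology of $T^4$ and every non-trivial $SO(3)$--bundle with $p_1=0$. The residue is independent of the bundle and is an explicit homotopy invariant. For $\Z[\Z]$--homology tori it is the square of the determinant. The modulus $4$ is optimal.
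\end{abstract}

\maketitle

\section{Introduction}

By a \emph{homology $4$--torus} we mean a closed oriented smooth spin $4$--manifold $X$ with the integral homology of $T^4$. Its \emph{determinant} is the integer $\det X=|(a_1\cup a_2\cup a_3\cup a_4)[X]|$, where the $a_i$ form a basis of $H^1(X;\Z)$. Throughout, $P$ is a $U(2)$--bundle whose adjoint bundle $\bar P$ satisfies
\[
p_1(\bar P)=0,\qquad w=w_2(\bar P)\neq 0 .
\]
The moduli space of projectively flat connections on $P$ is compact, has no reducible points, and has formal dimension zero. A quarter of its signed count, after perturbation, is the invariant $\la(X,P)$ of Ruberman and Saveliev \cite{RS}. We fix its sign by the canonical homology orientation of Section \ref{S:or} when $\det X$ is odd. When $\det X$ is even the sign will not matter.

The main theorem of \cite{RS} says that $\la(X,P)$ is congruent modulo $2$ to $\det X$, and to a sum of Rohlin invariants. It has two hypotheses. The manifold must be a \emph{$\Z[\Z]$--homology torus}, meaning that one of its infinite cyclic covers has the homology of $T^3$. The bundle must be \emph{admissible}, which for even $\det X$ means that $w\cup H^1(X;\Z_2)\ne0$. The same paper considers the formula $\la(X,P)=(\det X)^2$ and shows that it fails over the integers. We prove that it holds modulo $4$, with no admissibility hypothesis.

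\begin{theorem}\label{T:ZZ}
If $X$ is a $\Z[\Z]$--homology $4$--torus then $\la(X,P)\equiv(\det X)^2\pmod 4$ for every $P$.
\end{theorem}

The hypothesis on $X$ can be removed too, but the formula changes. Suppose that $\det X\neq0$ and that $\alpha\in H^1(X;\Z)$ is primitive. We write $\nu(X,\alpha)$ for the index of $\alpha\cup H^1(X;\Z)$ in its saturation in $H^2(X;\Z)$.

Put $U=H^1(X;\Z_2)$, and let $\Z_\chi$ and $\R_\chi$ be the local systems defined by $\chi\in U$. Call $X$ \emph{exceptional} if the kernel of the cup product $\ext U\to H^2(X;\Z_2)$ equals $a\wedge U$ for some $a\neq0$. This forces $\det X$ to be even. Extend $a$ to a basis $a,y_1,y_2,y_3$ of $U$. The Bockstein of $y_1$ in $H^2(X;\Z_a)$ reduces to $a\cup y_1=0$, so it has the form $2v$. We set
\[
\kappa(X)=(v\cup y_2\cup y_3)[X]\in\Z_2 .
\]

\begin{theorem}\label{T:main}
For every homology $4$--torus $X$ and every $P$, the number $\la(X,P)$ is an integer, and modulo $4$
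\[
\la(X,P)\equiv
\begin{cases}
\nu(X,\alpha)&\text{if $\det X$ is odd, for any primitive $\alpha$,}\\
\det X+2\kappa(X)&\text{if $X$ is exceptional,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

In particular $\la(X,P)\equiv\det X\pmod 2$ without either hypothesis of \cite{RS}, and $\la(X,P)$ modulo $4$ depends only on the homotopy type of $X$. The next result shows that no invariant of $X$ alone computes $\la(X,P)$ modulo an integer that does not divide $4$.

\begin{theorem}\label{T:sharp}
For each integer $n\equiv1\pmod4$ there is a $\Z[\Z]$--homology $4$--torus $X$ with the cohomology ring of $T^4$, carrying admissible bundles $P,P'$ with $\la(X,P)=n$ and $\la(X,P')=1$.
\end{theorem}

The proof of Theorem \ref{T:main} starts from the action of $U$ on the moduli space, which is the idea of \cite{RS}. There only the orbits with four elements are counted. We also count those with eight, using the congruence between fixed point degrees familiar from the Burnside ring \cite{tD}. This expresses $\la$ modulo $4$ through the groups $H^2(X;\Z_\chi)$ and the signs of certain elliptic operators (Theorem \ref{T:fix}, which holds for any $b_1\geq2$). Since all odd numbers are $\pm1$ modulo $4$, the signs are essential. In Section \ref{S:signs} we use a spin cobordism to identify them with the signs of minors of a matrix of Laurent polynomials. Sections \ref{S:odd} and \ref{S:even} evaluate the resulting sum.

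In dimension three, Scaduto and Stoffregen \cite{SS} extended the count of smallest orbits to all admissible bundles, and Poudel \cite{Po} identified the integer invariant with that of Lescop. On the Seiberg--Witten side, the parity theorem for homology tori is due to Ruberman and Strle \cite{RSt} and was generalized by Baraglia \cite{Ba}. Lin and Miller Eismeier \cite{LM} computed, up to sign, the sum of the Seiberg--Witten invariants of a homology torus containing a non-separating $3$--torus. When $\det X\ne0$ their answer is $\det X\cdot|H^2(T^3)/\operatorname{im}H^2(X)|$. By Poincar\'e duality this is $\nu(X,\alpha)$ for the class $\alpha$ dual to the $3$--torus. Witten's conjecture \cite{Wi} predicts an exact expression for $\la(X,P)$ as a signed sum of Seiberg--Witten invariants; we do not prove such a formula. Nor do we know an example with $\kappa(X)\neq0$.

\section{Algebraic topology of homology tori}

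This section introduces the minors that will compute the invariant.

\subsection{Lagrangians}
Let $H$ be an even unimodular lattice of rank $2n$ and signature zero, and put $q(\xi)=\xi\cdot\xi/2$. The lattice $H^2(X;\Z)$ is an example, by Rohlin's theorem. A \emph{Lagrangian} is a rank $n$ summand of $H$, or an $n$--dimensional subspace of $H$ over a field, on which $q$ vanishes. Given a hyperbolic basis, every Lagrangian subspace is transverse to one of the $2^n$ coordinate Lagrangians, and so is the graph of an alternating matrix. In particular, Lagrangians in $H/2H$ lift to $H$.

When $n=3$, the Lagrangians in $H/2H$ form two families, and two of them lie in the same family exactly when their intersection has odd dimension. A plane on which $q$ vanishes lies in one Lagrangian from each family.

Orient a maximal positive subspace $H^+$ of $H\otimes\R$. This orients $H/F$ for every Lagrangian summand $F$, and $(H\otimes\R)/H^-$ for every maximal negative subspace $H^-$. The following is a version of a classical fact about pure spinors \cite{Ch}.

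\begin{lemma}\label{L:minor}
Let $k_1,\dots,k_n\in H$ span a Lagrangian over $\Q$. Let $N$ be the index of their span in its saturation $K$, and $\ep$ the sign of their determinant in $(H\otimes\R)/H^-$. Then their determinant in $H/F$ is $\ep Ns^2$ for an integer $s$, which is odd exactly when $K$ and $F$ are transverse modulo $2$.
\end{lemma}

\begin{proof}
We may assume $N=1$. Take a hyperbolic basis $e_i,f_i$ such that the $f_i$ span $F$ and the $e_i$ orient $H/F$, and let the $e_i-f_i$ span $H^-$. Let $A$ and $B$ be the matrices of $e$-- and $f$--coordinates of the $k_j$. If $\det A=0$, take $s=0$. Otherwise $S=BA^{-1}$ is skew, so $\det(A+B)=\det A\det(1+S)$ has the sign of $\det A$. The minors associated with the coordinate Lagrangians are $\det A$ times principal minors of $S$, and the latter are squares. For each prime $p$, one of these minors is prime to $p$. Hence $|\det A|$ is a square.
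\end{proof}

\subsection{Twisted cohomology}\label{S:tw}
Fix a basis $a_i$ of $\Gamma=H^1(X;\Z)$, and let $\Lambda=\Z[z_1^{\pm1},\dots,z_4^{\pm1}]$ be the group ring of $H_1(X;\Z)$. Put $x_i=z_i-1$ and $x=\sum x_ia_i$. Let $R$ be the localization of $\Lambda$ at $(2,x_1,\dots,x_4)$, and let $\fa=(x_1,\dots,x_4)$. We identify $\chi\in U$ with its lift in $\{0,1\}^4\subset\Gamma$ and with the point $z_i=(-1)^{\chi_i}$, at which $x=-2\chi$. Every $g\in R$ has values $g(\chi)\in\Z_{(2)}$. Modulo $4$ they form an affine function of $\chi$. Since $R/(z_i^2-1)=\Z_{(2)}[\Z_2^4]$, we also have
\begin{equation}\label{E:16}
\sum_{\chi\in U}g(\chi)\equiv0\pmod{16}.
\end{equation}

Over the local ring $R$, the cochain complex of $X$ is equivalent to a minimal complex with terms $H^i(X;\Z)\otimes R$, unique up to isomorphism. We can take its first differential to be $x$. By exactness of the Koszul complex, the second then has the form
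\[
y\mapsto\phi(x\wedge y),\qquad \phi\in\operatorname{Hom}(\ext\Gamma,H^2(X;\Z))\otimes R .
\]
We call $\phi$ a \emph{minimal model}, and write $\phi\equiv\phi_0+\phi_1(x)\bmod\fa^2$ with $\phi_1$ linear in $x$. The constant term $\phi_0$ is the cup product.

For primitive $\alpha\in\Gamma$ put $K_\alpha=\alpha\wedge\Gamma$. We give it the basis $\alpha\wedge\alpha_j$, where $\alpha,\alpha_2,\alpha_3,\alpha_4$ has determinant one. The resulting volume element is a quadratic polynomial in $\alpha$. Orient $H^+$ by projecting $\phi_0K_\alpha$ if $\det X$ is odd, and arbitrarily otherwise. By connectedness of $\R^4\smallsetminus0$, the choice of $\alpha$ is immaterial. For a Lagrangian summand $F$ and $\chi\ne0$, set
\[
\delta_F(\chi)=\det\big(\phi(\chi):K_\chi\to H^2(X;\Z_{(2)})/F\big).
\]

Call $\chi\ne0$ \emph{acyclic} if $H^1(X;\R_\chi)=0$, or equivalently if $\phi(\chi)$ is injective on $K_\chi$. Then $T_\chi=H^2(X;\Z_\chi)$ is finite, and its $2$--primary part is the torsion in the cokernel of $2\phi(\chi)|K_\chi$. Put
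\[
N_\chi=|2T_\chi|=|T_\chi|/8,\qquad L_\chi=T_\chi/2T_\chi\subset H^2(X;\Z_2).
\]
The $2$--part of $N_\chi$ is the index of $\phi(\chi)K_\chi$ in its saturation, and $L_\chi$ is the reduction of that saturation. In particular $\chi\cup U\subset L_\chi$. The elements of $L_\chi$ are Stiefel--Whitney classes of flat $SO(3)$--bundles (see the proof of Theorem \ref{T:fix}), so $L_\chi$ is Lagrangian.

We put $N_\chi=0$ if $\chi$ is not acyclic. Thus $N_\chi$ is odd exactly when $\dim(\chi\cup U)=3$, and is divisible by $4$ when $\dim(\chi\cup U)\leq1$.

In Section \ref{S:signs} we shall find a minimal model with the following property:
\begin{equation}\label{E:sym}
\text{the cubic polynomial }\ \phi_1(x)(x\wedge y)\cdot\phi_0(x\wedge y')\bmod 2\ \text{ is symmetric in }y,y'.
\end{equation}

\begin{lemma}\label{L:odd}
Let $\det X$ be odd. Then $\nu=\nu(X,\alpha)$ is odd, and its residue modulo $4$ is independent of $\alpha$. If \eqref{E:sym} holds, there are a linear map $t:U\to\Z_2$ and Lagrangian summands $F_\chi$ such that
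\[
\delta_{F_\chi}(\chi)\equiv(-1)^{t(\chi)}\nu\pmod4\qquad\text{for all }\chi\ne0 .
\]
\end{lemma}

\begin{proof}
The map $\phi_0$ multiplies the wedge pairing by $\pm\det X$, so it is invertible over $\Z_{(2)}$ and $\nu$ is odd. Let $\Gamma'$ be the kernel of a surjection $\theta:\Gamma\to\Z$, and let $F$ be the saturation of $\phi_0(\ext\Gamma')$. The determinant of $\phi_0:K_\alpha\to H^2(X;\Z)/F$ equals $c\,\theta(\alpha)^2$ for an odd constant $c$. By Lemma \ref{L:minor}, $\nu(X,\alpha)/c$ is a rational square whenever $\theta(\alpha)\neq0$. This proves the first assertion.

Let $F_\chi$ come from a $\theta$ with $\theta(\chi)=1$, and put $\gamma=\phi_0^{-1}\phi_1\bmod2$. Then $\delta_{F_\chi}(\chi)\equiv c\,(1+2t(\chi))$, where $t(\chi)$ is the trace of $\gamma(\chi)$ on $\chi\wedge U$, projected along $\ext\Gamma'$.

This trace does not depend on $\Gamma'$. Indeed, the form $\gamma(\chi)k\wedge k'$ on $\chi\wedge U$ is symmetric by \eqref{E:sym}, and two Lagrangian complements differ by an alternating matrix. The product of a symmetric and an alternating matrix has trace zero modulo $2$.

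Now let $V\subset U$ be a plane with complement $\langle y,y'\rangle$. Let $G(x)\in\operatorname{End}V$ be the sum of the diagonal blocks of $\gamma(x)$ on $V\wedge y$ and $V\wedge y'$. Restricted to $x\in V$, \eqref{E:sym} is the polynomial identity $G(x)x\wedge x=0$. Hence $G(x)x=g(x)x$ for a linear form $g$. For $\chi\in V$, choose $\Gamma'$ to contain $y,y'$ modulo $2$. Then $t(\chi)$ is the sum of $g(\chi)$ and the diagonal entry of $\gamma(\chi)$ on $\ext V$. So $t$ is linear on every plane.
\end{proof}

\section{The Donaldson invariants}

We now reduce the invariant, modulo $4$, to a count of flat $O(2)$ connections.

\subsection{Orientations}\label{S:or}
For a Euclidean bundle $E$ with connection, write
\[
D_E=d^*\oplus d^+:\Omega^1(E)\to\Omega^0(E)\oplus\Omega^+(E).
\]
An almost complex structure $J$ makes the symbol of $D_E$ complex linear. The linear homotopy from $D_E$ to its complex linear part $D_E^J$ then orients $\det D_E$; see \cite[\S7.1]{DK}. This \emph{$J$--orientation} is continuous in the connection, invariant under isomorphisms of $E$, and compatible with direct sums. Thus an invertible compact perturbation of $D_E$ has a sign, and signs multiply under direct sums. We write $\ep_\chi$ for the sign of $D_{\R_\chi}$ when this operator is invertible.

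On a homology torus we always choose $J$ with $c_1(J)=0$. Since $X$ is spin, tensoring $P$ with a line bundle does not change Donaldson's orientation of the moduli space \cite{Do}. As $q(w)=0$, we may therefore assume $P=L\oplus\C$ with $c_1(L)^2=0$. Donaldson's orientation is then given by a homology orientation, that is, an orientation of $\det D_\R$, together with the complex structure of $L$. The latter gives the $J$--orientation of $\det D_L$, because the discrepancy is the parity of the complex index $c_1(L)^2/2=0$. So the $J$--orientation is Donaldson's orientation for the homology orientation defined by $J$.

If $\det X$ is odd, every non-zero $\alpha\in H^1(X;\R)$ gives an isomorphism
\begin{equation}\label{E:can}
H^1\to H^0\oplus H^+,\qquad y\mapsto\big(-\langle\alpha,y\rangle,\ (\alpha\cup y)^+\big).
\end{equation}
These isomorphisms all define the same orientation of $\det D_\R$, the \emph{canonical} one. Put $\sigma=1$ if it agrees with the $J$--orientation, and $\sigma=-1$ otherwise. On a flat torus \eqref{E:can} is the symbol of $D_\R$, so $\sigma=1$ for a constant $J$.

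\subsection{A fixed point congruence}

\begin{theorem}\label{T:fix}
Let $X$ be a closed connected almost complex $4$--manifold with $H_1(X;\Z)$ free of rank $b\geq2$ and $b^+=b-1$. Let $P$ satisfy $p_1(\bar P)=0$ and $w=w_2(\bar P)\ne0$, and let $\mathcal D$ be the $J$--oriented count of perturbed projectively flat connections on $P$. Then
\[
\mathcal D\equiv-2^{b-2}\sum_\chi\ep_\chi N_\chi(w)\pmod{2^b}.
\]
The sum is over the $\chi\neq0$ with $H^1(X;\R_\chi)=0$, and $N_\chi(w)$ is the number of torsion classes in $H^2(X;\Z_\chi)$ that reduce to $w$.
\end{theorem}

\begin{proof}
The moduli space $\mathcal M$ is the compact zero set of a $U$--equivariant Fredholm section over the space $\mathcal B$ of irreducible connections modulo determinant one gauge transformations \cite[\S4]{RS}. The stabilizer of $[A]$ in $U$ is the centralizer of its holonomy in $SO(3)$. It is either trivial, or $\langle\chi\rangle$ with $\ad\bar P=\R_\chi\oplus E$, or a Klein four-group $V$ with $\ad\bar P=\bigoplus_{\chi\in V\smallsetminus0}\R_\chi$. The operator $D_{\ad\bar P}$ splits accordingly. Each summand has index zero, because the whole operator does and $\operatorname{ind}D_{\R_\chi}=b-1-b^+=0$.

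Work in an invariant neighborhood of $\mathcal M$ on whose closure the section is proper. We use small equivariant perturbations of finite rank, cut off by functions of the Sobolev norm, as in \cite[\S7.4]{RS}. They do not change the degree $\mathcal D$, nor the degree $n_\chi$ of the restriction to the fixed set $\mathcal B^\chi$. The latter is defined by the $J$--orientation of $\det D_{\R_\chi}$.

Transversality is achieved one stratum at a time. The points with stabilizer $V$ are isolated fixed points. At these we add an equivariant linear term making the derivative invertible, which is possible because each summand has index zero. Away from them, $U/\langle\chi\rangle$ acts freely on $\mathcal B^\chi$. We can thus make the restricted section transverse, and then add an equivariant linear term in the normal direction at each of its finitely many zeros. Finally we perturb where $U$ acts freely.

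Signs are constant on orbits. According to its stabilizer, an orbit contributes to $\mathcal D+\sum_{\chi\ne0}n_\chi$ one of the amounts
\[
2^bs_1,\qquad 2^{b-1}(s_1s_2+s_1),\qquad 2^{b-2}(s_1s_2s_3+s_1+s_2+s_3),
\]
where the $s_i=\pm1$ are the signs of the summands of the linearization. All three are divisible by $2^b$. Hence $\mathcal D\equiv-\sum n_\chi$.

We compute $n_\chi$ from the unperturbed equation. The space $\mathcal B^\chi$ is doubly covered by the space of pairs $(A,u)$, where $u$ is a parallel unit section of $\ad\bar P\otimes\R_\chi$. If $H^1(X;\R_\chi)\neq0$, there is a non-zero self-dual harmonic form with values in $\R_\chi$. Near the flat pairs the curvature is exact, so adding a small multiple of this form to the equation removes all solutions. Thus $2n_\chi=0$.

Suppose that $H^1(X;\R_\chi)=0$. Flat pairs on all $SO(3)$--bundles are classified by
\[
H^1(X;U(1)_\chi)=\operatorname{Tors}H^2(X;\Z_\chi).
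\]
The pair with class $e$ has $w_2=e+\chi^2=e\bmod2$, so $N_\chi(w)$ of the classes live on $\bar P$. Each pair has exactly one non-trivial automorphism, whose class in $U$ is $\chi$. It therefore gives $2^{b-1}$ pairs modulo the determinant one gauge group. Hence $\mathcal B^\chi$ contains $2^{b-2}N_\chi(w)$ zeros. At each of them the linearization along $\mathcal B^\chi$ is $D_{\R_\chi}$, of sign $\ep_\chi$.
\end{proof}

For a homology torus this shows that $\la$ is an integer and that
\begin{equation}\label{E:sum}
\la(X,P)\equiv-\sigma\sum_{\chi\,:\ w\in L_\chi}\ep_\chi N_\chi\pmod4 .
\end{equation}
Here $\chi$ runs over acyclic classes, and $\sigma$ is an unspecified sign if $\det X$ is even.

\section{The signs}\label{S:signs}

The goal of this section is Proposition \ref{P:key}, which reads off $\ep_\chi N_\chi$ modulo $4$ from the minimal model.

\subsection{A finite model}
Map $X$ to $T^4$ using the classes $a_i$. An element of $\Omega^{\rm spin}_4(T^4)$ is determined by its signature, its degree, and the spin bordism classes of the preimages of the coordinate circles and $2$--tori. For the identity map of $T^4$, with spin structure indexed by $s\in\Z_2^4$, the last three invariants are $(1,s_i,s_is_j)$. These vectors generate $\Z\oplus\Z_2^4\oplus\Z_2^6$. So there is a spin cobordism $W$ over $T^4$ from $T^4$ to
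\[
M=M_1\sqcup\dots\sqcup M_r,
\]
where $M_1=X$ and the other $M_j$ are copies of $\pm T^4$ mapped by the identity. The degrees $d_j$ of the components add up to $1$. In particular, $r$ is odd if $\det X$ is odd.

After surgery, $W$ is connected with fundamental group $\Z^4$. We can then eliminate the handles of index $0$, $1$ and $5$, and the $2$--handles are attached trivially. Thus $M$ is obtained from $Z=T^4\#k(S^2\times S^2)$ by surgery on $l$ disjoint framed $2$--spheres, followed by surgery on $m$ three-spheres. Let $W'$ be the trace of these surgeries. The mapping cone of $C^*(W',M;\Lambda)\to C^*(W';\Lambda)$ is equivalent to $C^*(M;\Lambda)$. This gives a model $E$ for the latter with
\[
E^0=\Lambda\oplus\Lambda^m,\qquad E^1=(\Gamma\otimes\Lambda)\oplus\Lambda^l,\qquad E^2=(\ext\Gamma\otimes\Lambda)\oplus\Lambda^{2k}.
\]
The first summands form the Koszul complex, which is the cochain complex of $T^4$. The generators of $\Lambda^l$ map to the duals of the $2$--spheres. These may be taken in $\Lambda^{2k}$ because $H^2(T^4;\Lambda)=0$.

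Let $\widehat T$ be the torus of unitary characters $z$. The cocycles in $E^2_z$ are the cocycles of $W'$, so the intersection forms of $M$ and $Z$ agree on them.

Give $E^2$ the constant bilinear form that is the sum of the wedge pairing and the hyperbolic form, with hyperbolic basis $e_i,f_i$ for $\Lambda^{2k}$. At $z=1$ it induces the intersection form of $M$. Let $\pi$ be the projection to the Koszul summands, and let a bar denote the involution $z_i\mapsto z_i^{-1}$. Since the spheres are disjoint and framed,
\begin{equation}\label{E:iso}
dy\cdot\overline{dy'}=(x\wedge\pi y)\wedge\overline{(x\wedge\pi y')}\qquad(y,y'\in E^1).
\end{equation}
At $z=1$ the map $\pi:H^2(M)\to\ext\Gamma$ is adjoint to pull-back, so it is $d_j$ times the identity on products of classes from $\Gamma=H^1(M_j)$. The linear term of the identity $\pi dy=x\wedge\pi y$ then shows that $\pi y=d_jy$ for $y\in H^1(M_j)$.

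Let $E^-\subset E^2\otimes\R$ be spanned by the anti-self-dual part of $\ext\R^4$ and the $e_i-f_i$. For real $z$, let $\tau(z)$ be the torsion of the based complex
\begin{equation}\label{E:half}
E^0\to E^1\to E^2/E^- .
\end{equation}
That is, $\tau(z)$ is the determinant of the second map on vectors that complete the image of the basis of $E^0$ to a basis of determinant one. The complex has Euler characteristic zero, since $M$ does.

\subsection{Comparison with the anti-self-duality operator}

\begin{proposition}\label{P:comp}
There is a signed monomial $\eta=\pm z^n$ such that $\ep_\chi=\eta(\chi)\sign\tau(\chi)$ for all acyclic $\chi$. If $\det X$ is odd, then also $\sigma=\eta|_{z=1}\cdot\sign\tau(e^{s\alpha})$ for $0\ne\alpha\in H^1(X;\R)$ and small $s>0$.
\end{proposition}

\begin{proof}
All families over $\widehat T$ below are chosen compatibly with the conjugation $z\mapsto\bar z$, whose fixed points are the sixteen points $\chi$.

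\emph{Step 1: extending $E^-$.} For $z\neq1$, the Koszul cocycles in degree two form the subspace $x\wedge\C^4$. The anti-self-dual subspace is complementary to it whenever $\sum x_i^2\neq0$, and this holds near the sixteen real points. Complements form an affine space. So a partition of unity gives a continuous family of subspaces, complementary to $x\wedge\C^4$ for $z\ne1$, and equal to the anti-self-dual subspace near the real points. Adding the span of the $e_i-f_i$ gives a family $E^-_z$. The intersection form is negative definite on the cocycles contained in $E^-_z$.

\emph{Step 2: determinant lines.} Let $\mathcal L_M$ be the determinant line bundle of the operators $D_{\C_z}$ on $M$. We identify it with the determinant line bundle of \eqref{E:half}.

Whitney forms provide a continuous family of quasi-isomorphisms $\iota:E_z\to\Omega^*(M;\C_z)$. Write $Q(\omega)=\int\omega\wedge\bar\omega$. By compactness there is $c>0$ such that $Q(\iota\xi)\leq-2c$ for all unit vectors $\xi\in E_z^-$ with $|d\xi|$ small. Take a ball on which $\iota\xi$ has $L^2$ norm at most $\sqrt c$ for every unit vector $\xi$. Choose orthonormal real anti-self-dual forms $\omega_i$ supported in it, one for each basis vector of $E^3$. In degree two, replace $\iota$ by $\iota'\xi=\iota\xi+t\sum(d\xi)_i\,\omega_i$. Then
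\[
Q(\iota'\xi)\leq Q(\iota\xi)+c-(t|d\xi|-\sqrt c\,)^2 ,
\]
so $Q\circ\iota'$ is negative definite on $E^-_z$ for large $t$.

The sum of $\iota'(E^-_z)$ and the anti-self-dual forms orthogonal to it is the graph of a finite rank operator $C_z:\Omega^-\to\Omega^+$ of norm less than one. Thus $\iota'$ induces a chain map from \eqref{E:half} to the complex $\Omega^0\to\Omega^1\to\Omega^+$ with second differential $d^+-C_zd^-$.

In both complexes we have divided by a subspace on whose cocycles $Q$ is negative definite, while $Q$ vanishes on coboundaries. So both have the same $H^0$ and $H^1$ as $M$, and a maximal positive subspace of $H^2(M;\C_z)$ injects into their last cohomology groups. These injections are onto because the indices vanish. The chain map is therefore a quasi-isomorphism. The cohomology has the same description throughout the homotopy $d^+-\rho C_zd^-$, $0\le \rho\le1$.

This gives the desired isomorphism of line bundles. At acyclic real points it respects the orientations defined by acyclicity. When $\det X$ is odd, the construction extends to the non-unitary characters $e^{s\alpha}$ for small $s$. For $s>0$ all the complexes are acyclic there, because cup product with $\alpha$ is exact on $H^0\to H^1\to H^+$.

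\emph{Step 3: the $J$--orientations.} The family $D_{\C_z}$ is homotopic to $D_\R^J\otimes_\R\C_z$. The determinant line of the latter is $\ell_z\otimes\overline{\ell_{\bar z}}$, where $\ell_z=\det(D_\R^J\otimes_\C\C_z)$. Since $c_1(J)=0$, the families index theorem gives $c_1(\ell)=0$. If $\zeta$ is a trivialization of $\ell$, then $\zeta(z)\otimes\overline{\zeta(\bar z)}$ trivializes $\mathcal L_M$ and gives the $J$--orientation at every real point. On the tori we use constant $J$, so there $\ep_\chi=1$ for all $\chi\ne0$.

\emph{Step 4: conclusion.} Apply Steps 2 and 3 also to $T^4$ with its Koszul complex. This is a subcomplex of \eqref{E:half}, and the quotient has constant bases. The quotient therefore has determinant line $\mathcal L_M\otimes\mathcal L_{T^4}^{-1}$. Comparing its two trivializations gives a continuous function $g:\widehat T\to\C^*$ with $g(\bar z)=\overline{g(z)}$. After division by a monomial, $g$ has a continuous logarithm. Then $\operatorname{Im}\log g(z)+\operatorname{Im}\log g(\bar z)$ is constant. Hence the signs of $g$ at the real points are those of a signed monomial.

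At real $z\neq1$, the torsion of the Koszul part is a constant times $\sum x_i^2$, so its sign is constant. Consequently, for a suitable $\eta$, the product of the signs of the operators on $M$ and on $T^4$ is $\eta\sign\tau$. At an acyclic $\chi$ this product is $\ep_\chi$. At $e^{s\alpha}$ the operator acts on the harmonic forms of each component by \eqref{E:can} with its first coordinate negated. The product is then $\sigma(-1)^{r+1}=\sigma$.
\end{proof}

\subsection{Passing to the minimal model}

\begin{proposition}\label{P:key}
There is a minimal model $\phi$ of $X$ satisfying \eqref{E:sym} and the following.
\begin{enumerate}
\item[(a)] $q(\phi(\chi)k)\equiv0\pmod4$ for $\chi\neq0$ and $k\in K_\chi$.
\item[(b)] There are a linear map $\ell:U\to\Z_2$ and a sign $\sigma'$ such that, for every Lagrangian summand $F$ and every $\chi\neq0$,
\[
\delta_F(\chi)\equiv\sigma'(-1)^{\ell(\chi)}\ep_\chi N_\chi\pmod4
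\]
if $\chi$ is acyclic and $L_\chi$ is transverse to $F$ modulo $2$, and $\delta_F(\chi)\equiv0\pmod4$ otherwise. If $\det X$ is odd then $\sigma'=\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
At $z=1$ the cohomology of $M$ is free. We can therefore split $E^i=B^i\oplus H^i(M)\oplus C^i$ over $\Z$, with $B^i$ the coboundaries. We take $C^2$ isotropic, dual to $B^2$, and orthogonal to $H^2(M)$. Over $R$, the blocks $C^i\to B^{i+1}$ of the differential are invertible, with determinant $\pm1$ at $z=1$.

Gaussian elimination produces a minimal complex on $H^*(M)\otimes R$. Its differential sends $y\in H^1(M)$ to the $H^2(M)$--component of $d(y+c)$, where $c\in C^1\otimes\fa$ is chosen to cancel the $B^2$--component. By the choice of $C^2$, equation \eqref{E:iso} persists in this complex.

The complex is isomorphic to the sum of the minimal complexes of the $M_j$, by an isomorphism that is the identity at $z=1$. Change bases accordingly in degrees $0$ and $1$. The differential becomes $y\mapsto\Phi(x\wedge y)$, where the off-diagonal blocks of $\Phi$ have entries in $\fa$ and the diagonal blocks are minimal models of the $M_j$.

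Let $\phi$ be the $j$-th diagonal block. For $y,y'\in H^1(M_j)$, equation \eqref{E:iso} modulo $\fa^4$ reads
\[
\phi_0(x\wedge y)\cdot\phi_1(x)(x\wedge y')-\phi_1(x)(x\wedge y)\cdot\phi_0(x\wedge y')\equiv(d_j^2-d_j)\,x\wedge y\wedge\bar x\wedge y' .
\]
This gives \eqref{E:sym} for every component. At $\chi$ we have $\bar x=x$, so the image of the differential is isotropic. The off-diagonal blocks are even there, and (a) follows.

For (b), we may assume that $\chi$ is acyclic, since otherwise $\delta_F(\chi)=0$. On each torus component take the Lagrangian $F_\chi$ of Lemma \ref{L:odd}. Let $\widetilde F\subset E^2$ be the sum of these, of $F$, and of $C^2$. We compute the torsion of $E^0\to E^1\to E^2/\widetilde F$ at $\chi$ in two ways.

First, $H^1(M;\Z_\chi)$ has order $2^r$ and $H^2(M;\Z_\chi)$ has order $8^rN_\chi$. By Lemma \ref{L:minor} the torsion is
\[
\sign\tau(\chi)\cdot4^rN_\chi s^2,
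\]
with $s$ odd exactly when $L_\chi$ is transverse to $F$ modulo $2$.

Second, the elimination shows that the torsion is $u(\chi)\,4^r\Delta$. Here $u$ is a unit of $R$, independent of $\chi$ and of the Lagrangians, with $u|_{z=1}=\pm1$. The number $\Delta$ is the determinant of $\Phi(\chi)$ as a map from $\bigoplus_jK_\chi$ to $H^2(M)$ modulo the chosen Lagrangians. Because the off-diagonal blocks are even, $\Delta$ is congruent modulo $4$ to the product of the diagonal minors. By Lemma \ref{L:odd} this product is $(-1)^{t(\chi)}\delta_F(\chi)$ for a linear map $t$.

The function $\eta/u$ is affine modulo $4$. So Proposition \ref{P:comp} gives the congruence in (b), with $\sigma'=(\eta/u)|_{z=1}$. If $\det X$ is odd, the same elimination gives $\sign\tau(e^{s\alpha})=u|_{z=1}$ for small $s>0$, because $\phi_0K_\alpha$ projects positively to $H^+$ on every component. Hence $\sigma'=\sigma$.
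\end{proof}

\section{Odd homology tori}\label{S:odd}

\begin{proposition}\label{P:odd}
If $\det X$ is odd then $\la(X,P)\equiv\nu(X,\alpha)\pmod4$.
\end{proposition}

\begin{proof}
The cup product $\ext U\to H^2(X;\Z_2)$ is an isometry. So every $\chi\neq0$ is acyclic, with $L_\chi=\chi\cup U$. Since $q(w)=0$, the class $w$ is decomposable, and it determines a plane $V\subset U$. We have $w\in L_\chi$ exactly when $\chi\in V$. Lemma \ref{L:odd} and Proposition \ref{P:key} give
\[
\sigma\ep_\chi N_\chi\equiv(-1)^{t(\chi)+\ell(\chi)}\nu\pmod 4 .
\]
The values of a character on $V\smallsetminus0$ add up to $3$ or $-1$. The result follows from \eqref{E:sum}.
\end{proof}

\section{Even homology tori}\label{S:even}

Now let $\det X$ be even. Then $q$ vanishes on the image $I\subset H^2(X;\Z_2)$ of the cup product on $U$, so $\dim I\leq3$. For a Lagrangian $L\subset H^2(X;\Z_2)$ put
\[
\mu(L)=\sum_{\chi\,:\ L_\chi=L}\ep_\chi N_\chi\in\Z/4 .
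\]
By \eqref{E:sum}, $\la(X,P)\equiv\pm\sum_{L\ni w}\mu(L)$.

\subsection{Linear relations}

\begin{lemma}\label{L:rel}
For every Lagrangian $F\subset H^2(X;\Z_2)$, the sum of $\mu(L)$ over all $L$ transverse to $F$ is zero.
\end{lemma}

\begin{proof}
Lift $F$ to a Lagrangian summand. The volume element of $K_\alpha$ is quadratic in $\alpha$. Substituting $x$ for $\alpha$ gives $g\in\fa^2$ with $g(\chi)=4\delta_F(\chi)$. By \eqref{E:16}, $\sum_{\chi\ne0}\delta_F(\chi)\equiv0\pmod4$. Inserting the factors $(-1)^{\ell(\chi)}$ changes this sum by $2\sum\ell(\chi)\delta_F(\chi)$ modulo $4$. This is zero, because $\ell\,\delta_F\bmod2$ is a polynomial of degree at most three on $\Z_2^4$. Now apply Proposition \ref{P:key}(b).
\end{proof}

If $\dim I\leq1$, all $N_\chi$ are divisible by $4$. If $\dim I=2$, then $\mu$ is supported on the two Lagrangians containing $I$. A Lagrangian transverse to one of them is not transverse to the other, so $\mu=0$ by Lemma \ref{L:rel}. In both cases $\la\equiv0\pmod 4$.

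Assume from now on that $\dim I=3$. For $0\neq\xi\in I^*$, let $L(\xi)\neq I$ be the other Lagrangian containing $\ker\xi$. Then $\mu$ is supported on $I$ and the $L(\xi)$. Moreover $\mu(L(\xi))=2n(\xi)$ with $n(\xi)\in\Z_2$, since $L_\chi=I$ whenever $N_\chi$ is odd.

Taking $F$ transverse to $I$ in Lemma \ref{L:rel} gives $\mu(I)=0$. A Lagrangian $F$ with $F\cap I=\langle i\rangle$, $i\neq0$, is transverse to $L(\xi)$ exactly when $\xi(i)=1$. Hence
\begin{equation}\label{E:ham}
\sum_{\xi\ne0}n(\xi)\,\xi=0 .
\end{equation}
The class $w$ lies in three of the $L(\xi)$ if $w\in I$, and in exactly one otherwise. Therefore, if $n$ is constant, then $\la(X,P)\equiv2n\pmod4$.

\subsection{The remaining terms}

\begin{proposition}\label{P:even}
The function $n$ is constant. It equals $\frac12\det X+\kappa(X)$ if $X$ is exceptional, and zero otherwise.
\end{proposition}

\begin{proof}
Choose a hyperbolic basis $e_i,f_i$ of $H^2(X;\Z)$ such that the $e_i$ reduce to a basis of $I$. The $f$--coordinates of $\phi_0$ are even. Taking $f$--coordinates of $h\phi_0/2+\phi_1(x)$ modulo $2$, with $h$ a new variable, we obtain a map
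\[
B=hB_0+B_1(x):\ext U\to I^*
\]
that is linear in $(h,x)$. Its value $B(\chi)$ at $(1,\chi)$ consists of the $f$--coordinates of $\phi(\chi)/2$. Put
\[
\beta(y,y')=\langle B(x\wedge y),\,x\cup y'\rangle .
\]
This polynomial in $(h,x)$ is symmetric in $y,y'$, by \eqref{E:sym} and the identity $\phi_0(x\wedge y)\cdot\phi_0(x\wedge y')=0$. Its values $\beta_\chi$ at the points $(1,\chi)$ satisfy $\beta_\chi(y,y)=0$, by Proposition \ref{P:key}(a).

Suppose that $\chi\cup U=\ker\xi$, and let $k$ span the kernel of the cup product on $\chi\wedge U$. By symmetry of $\beta$, the vector $B(\chi)k$ is $0$ or $\xi$. It is $\xi$ exactly when $N_\chi\equiv2\pmod4$ and $L_\chi=L(\xi)$. Thus
\begin{equation}\label{E:n}
n(\xi)\,\xi=\sum_{\chi\,:\ \chi\cup U=\ker\xi}B(\chi)k .
\end{equation}

Identify $\xi$ with the alternating form $\xi(y\cup y')$ on $U$. Every $\chi$ in \eqref{E:n} lies in its radical, so $n$ is supported on the zeros of the quadratic form $\Pf$ on $I^*$. By \eqref{E:ham}, a non-empty support is a projective line, the complement of one, or all seven points. In each case $\Pf$ must be a product of two linear forms. So $n=0$ unless one of the following three cases occurs. We use the fact that a two-dimensional space of decomposable forms has a common linear factor.

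\emph{Case 1: $\Pf$ has two distinct factors.} There is a basis $a,b,c,d$ of $U$ whose non-zero products form a basis
\[
i_0=c\cup d,\qquad i_1=a\cup d,\qquad i_2=b\cup c
\]
of $I$. On the hyperplane $x_c=0$ we have $x\cup b=0$. By symmetry of $\beta$, the vector $B(x\wedge b)$ annihilates $x\cup a=x_di_1$ and $x\cup c=x_di_0+x_bi_2$. Therefore
\[
B(x\wedge b)=\psi\cdot(x_bi_0^*+x_di_2^*)
\]
for a linear form $\psi$ in $(h,x)$.

The radical of $\xi=\lambda i_0^*+\lambda'i_2^*\neq0$ is $\langle a,\chi\rangle$, where $\chi=\lambda b+\lambda'd$. The classes $a$ and $b$ do not occur in \eqref{E:n}, and $\psi(1,b)=0$. So $n(\xi)=\psi(1,\chi)+\psi(1,\chi+a)$, which is the coefficient of $x_a$ in $\psi$. Thus $n$ is constant on one of the two lines in $\{\Pf=0\}$. By symmetry it is constant on the other, and hence on all five points. These points add up to $i_0^*\neq0$, so $n=0$ by \eqref{E:ham}.

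\emph{Case 2: $\Pf$ is a non-zero square.} There is a basis whose non-zero products are
\[
i_0=a\cup d=b\cup c,\qquad i_1=b\cup d,\qquad i_2=c\cup d .
\]
By \eqref{E:ham}, $n$ is constant on the line $\{\Pf=0\}$. For $\xi=i_2^*$, the classes in \eqref{E:n} are $b$ and $a+b$, with $k=a\wedge b$. Hence $n(i_2^*)=\langle B_1(a)(a\wedge b),i_2\rangle$.

For $\chi\in d+\langle a,b\rangle$ we have $\chi\cup a=i_0$ and $\chi\cup c=i_2+\chi_bi_0$. Using $\beta_\chi(a,a)=0$, the equation $\beta_\chi(a,c)=\beta_\chi(c,a)$ becomes
\[
\langle B(\chi)(\chi\wedge a),i_2\rangle=\langle B(\chi)(\chi\wedge c),i_0\rangle .
\]
Sum over these four $\chi$. The left side gives $n(i_2^*)$. The right side has degree at most two in $\chi$, so we may sum it over the parallel plane $\langle a,b\rangle$ instead. There it vanishes identically. At $\chi=b$ and $\chi=a+b$ it is $\beta_\chi(c,c)=0$, and at $\chi=a$ it is $\beta_a(c,d)=\beta_a(d,c)=0$. So $n=0$.

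\emph{Case 3: $\Pf=0$.} The kernel of the cup product is then a Lagrangian in $\ext U$. It is either $\ext U'$ for a hyperplane $U'$, or $a\wedge U$ for some $a\neq0$. In the first case $\dim(\chi\cup U)$ is never $2$, so $n=0$.

In the second case $X$ is exceptional. Define $\xi_y\in I^*$ by $\xi_y(y'\cup y'')=a\wedge y\wedge y'\wedge y''$. This identifies $U/\langle a\rangle$ with $I^*$. Since $x\cup a=0$, the vector $B(x\wedge a)$ annihilates $x\cup U$. Therefore
\begin{equation}\label{E:exc}
B(x\wedge a)=\psi\cdot\xi_x
\end{equation}
for a linear form $\psi$ in $(h,x)$. Let $\psi_h=\psi(1,0)$ and $\psi_a=\psi(0,a)$. For $\xi=\xi_\chi$, the classes in \eqref{E:n} are $\chi$ and $\chi+a$, so $n\equiv\psi_a$ is constant. Pairing the coefficient of $h$ in \eqref{E:exc} with a cup product gives $\psi_h=\frac12\det X$.

Differentiating \eqref{E:exc} at $(1,a)$ gives $B(a)(y\wedge a)=(\psi_h+\psi_a)\xi_y$. On the other hand, the Bockstein of $y$ in $H^2(X;\Z_a)$ is represented by $-\phi(a)(a\wedge y)$. So the class $v$ in the definition of $\kappa$ pairs with $I$ as $B(a)(y_1\wedge a)$ does. Hence $\kappa(X)=\psi_h+\psi_a$. This proves the formula, and shows that $\kappa(X)$ is independent of the choices in its definition.
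\end{proof}

\section{Proof of Theorems \ref{T:ZZ} and \ref{T:main}}

Theorem \ref{T:main} follows from Proposition \ref{P:odd} when $\det X$ is odd. When $\det X$ is even it follows from Proposition \ref{P:even} and the discussion preceding it.

For Theorem \ref{T:ZZ}, let $p:\tilde X\to X$ be an infinite cyclic cover with the homology of $T^3$, classified by $\alpha$. Consider Milnor's exact sequence \cite{Mi}, with integer coefficients:
\[
0\to\Z\alpha\to H^1(X)\xrightarrow{p^*}H^1(\tilde X)\xrightarrow{t^*-1}H^1(\tilde X)\xrightarrow{\ \delta\ }H^2(X)\xrightarrow{p^*}H^2(\tilde X).
\]
Counting ranks gives $t^*=1$. Since $\delta p^*$ is cup product with $\pm\alpha$ and $H^2(\tilde X)$ is free, $\alpha\cup H^1(X;\Z)$ is a summand of rank three. If $\det X$ is odd, this says that $\nu(X,\alpha)=1\equiv(\det X)^2\pmod 4$. If $\det X$ is even, it says that $\dim(\alpha\cup U)=3$, so $X$ is not exceptional and $\la\equiv0\equiv(\det X)^2\pmod 4$. \qed

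\section{Examples}

The first family proves Theorem \ref{T:sharp}. The second shows that Theorem \ref{T:ZZ} fails without the hypothesis on the infinite cyclic cover.

\subsection{Knot surgery}
We apply the construction of Fintushel and Stern \cite{FS} to $T^4$. Related counts for the $K3$ surface appear in Kronheimer \cite{Kr}.

Let $m$ be a coordinate circle in $T^3$. Form $Y$ by replacing a neighborhood of $m$ with the exterior of a knot $K\subset S^3$, gluing the meridian of $K$ parallel to $m$ and its longitude to the meridian of $m$. There is a homology equivalence $Y\to T^3$. So $X=S^1\times Y$ is a $\Z[\Z]$--homology torus with the cohomology ring of $T^4$. Let $\theta$ generate $H^1(S^1)$, and take $w=\theta\cup\chi$ with $0\neq\chi\in H^1(Y;\Z_2)$.

Consider a flat connection with this $w$. Lifts to $SU(2)$ of its holonomies along $S^1$ and along a loop $\gamma\subset Y$ have commutator $(-1)^{\chi(\gamma)}$. Hence the holonomy along $S^1$ is a rotation through $\pi$, and the adjoint bundle splits as $\R_\chi\oplus E$, with holonomy $-1$ along $S^1$ on $E$. By the proof of Theorem \ref{T:fix}, the moduli space consists of $4N_\chi$ points.

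Choose a product metric with circle of length $\rho$, and let $J$ come from a framing of $Y$. Then $D_E$ is the sum of $\partial/\partial t$ and a self-adjoint operator on $Y$, acting on antiperiodic sections. Thus $\|D_Eu\|\geq(\pi/\rho)\|u\|$. The difference $D_E^J-D_E$ is bounded independently of $\rho$. For small $\rho$ the homotopy from $D_E$ to $D_E^J$ therefore consists of invertible operators, and $D_E$ has sign $+1$. All the points are consequently non-degenerate and have the same sign $\ep_\chi$, so $\la(X,P)=\pm N_\chi$.

The number $N_\chi$ is odd, and it equals the odd part of $|H_1(Y;\Z_\chi)|$. By Mayer--Vietoris this is $|\Delta_K(-1)|$ if $\chi(m)\ne0$, and $1$ if $\chi(m)=0$. Here $\Delta_K$ is the symmetrized Alexander polynomial with $\Delta_K(1)=1$, so that $\Delta_K(-1)\equiv1\pmod4$. Theorem \ref{T:ZZ} now fixes the signs:
\[
\la(X,P)=\begin{cases}\Delta_K(-1)&\text{if }\chi(m)\neq0,\\ 1&\text{if }\chi(m)=0.\end{cases}
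\]
Twist knots realize every integer congruent to $1$ modulo $4$ as $\Delta_K(-1)$. This proves Theorem \ref{T:sharp}. \qed

\subsection{Surgery on a circle}
Let $t_0$ be a coordinate circle of $T^4$, and let $t$ generate $\pi_1(S^1\times S^3)$. For $n\geq1$, let $X_n$ be obtained from $T^4\#(S^1\times S^3)$ by spin surgery on a circle representing $t_0t^{-n}$. This is a homology torus, and the six coordinate $2$--tori of $T^4$ form a basis of $H_2(X_n;\Z)$.

Let $a,y_1,y_2,y_3$ be the basis of $H^1(X_n;\Z)$ dual to $t$ and the other three coordinate circles. Since $a(t_0)=n$, we have $\det X_n=\nu(X_n,y_1)=n$. If $n$ is even, $X_n$ is exceptional. In that case $y_2\cup y_3$ is dual to a coordinate torus on which $\Z_a$ is trivial. The torsion class $v$ vanishes on this torus, so $\kappa(X_n)=0$. Theorem \ref{T:main} gives
\[
\la(X_n,P)\equiv n\pmod4
\]
for all $n$ and $P$. This differs from $(\det X_n)^2$ when $n\equiv2$ or $3\pmod4$.

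\end{document}
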